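\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Frac}{Frac}
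\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Conservativity and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compare two cohomology theories on a triangulated tensor category, one
of which is conservative, and bound the difference of their dimensions in
terms of monodromy. We deduce that the conservativity conjecture makes the
standard conjectures and numerical equivalence invariant under deformation,
and that it implies the standard conjectures for all complex varieties whose
even and odd cohomology are separated by monodromy.
\end{abstract}

\bigskip

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14C15 (14C25, 14D05, 14F42, 18G80).}

\tableofcontents

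\section{Introduction}

This article addresses the question whether the \emph{conservativity
conjecture} implies Grothendieck's \emph{standard conjectures} over $\BC$.
We prove that it does for every fibre of a smooth projective family whose
even and odd cohomology have no irreducible monodromy constituent in common
(Theorem~\ref{3C}). \medskip

The conjecture in question \cite[Conj.~2.1]{Ay2} is the following statement.
\begin{enumerate}
\item[(C)] A geometric motive over $\BC$, with rational coefficients, is zero
as soon as its Betti realization is zero.
\end{enumerate}
Our criterion covers, in any dimension, the varieties admitting a
degeneration of Hodge--Tate type, and those without odd cohomology
(Corollary~\ref{3D}). It also yields \emph{finite dimensionality} of their
Chow motives in the sense of Kimura and O'Sullivan \cite{Ki}. Two further
consequences of (C) hold with no hypothesis on the monodromy
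(Theorem~\ref{3B}). First, the standard conjecture of Lefschetz type passes
from one fibre of a connected smooth projective family to all the others.
Second, a family of cycles which is numerically trivial on one fibre is
numerically trivial on every fibre. \medskip

Beilinson \cite{Be2} derived the standard conjectures in characteristic zero
from the existence of the motivic $t$-structure, a hypothesis which
contains (C). Ayoub \cite[Sect.~2]{Ay2} explained that (C) implies Bloch's
conjecture for surfaces, and obtained finite dimensionality from (C) and a
second conjecture. The work closest to ours is Bondarko's
\cite[Thm.~4.1]{Bo2}: (C) implies finite dimensionality of \emph{numerical}
motives. We take from it the combined use of the weight complex and of
Beilinson's basic lemma. Bondarko's result leaves open whether a numerical
motive can be smaller than the cohomology of the variety it comes from, and
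this is the difference that we estimate. As for deformations, Andr\'e's
principle \cite{An} transports algebraic classes if the Lefschetz conjecture
is known for a compactification of the \emph{total space}, and Charles and
Markman \cite{CM} deform the Lefschetz conjecture itself for one class of
hyperk\"ahler varieties. Under (C), we need it for a single fibre of an
arbitrary family. \medskip

The proofs rest on an integer attached to a motive, its \emph{defect}, which
compares the dimensions of its Betti and numerical realizations.
Section~\ref{S1} treats the defect for an abstract pair of cohomology
theories. We interpolate between the two theories over a valuation ring
(Proposition~\ref{1F}) and construct parallel transport for the second one
(Theorem~\ref{1H}). We then lift the monodromy of the first theory to the
second, and compare characters as in Brauer's theory of modular
representations. The result is an upper bound for the defect
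(Theorem~\ref{1I}). \medskip

Section~\ref{S2} verifies the abstract hypotheses for motives over an affine
curve. Section~\ref{S3} draws the conclusions for algebraic cycles. \medskip

We should be clear about what is not proved. All results of
Section~\ref{S3} are conditional on (C), which remains open. Nor do we obtain
the implication from (C) to the standard conjectures for \emph{all}
varieties. Our bound is in general positive when the same constituent occurs
in even and in odd degree, for example for a rigid variety with non-zero odd
cohomology. \medskip

\noindent{\bf Conventions}: Fields are of characteristic zero.
\emph{Tensor categories} are essentially small, $\BQ$-linear, pseudo-Abelian
and symmetric monoidal; \emph{tensor functors} are $\BQ$-linear and symmetric
monoidal. In the triangulated case, the tensor product is exact in each
variable, with the usual sign rule. We write $\sVec_K$ for the category of
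finite dimensional super vector spaces $V = V_\ev \oplus V_\odd$ over $K$, and
$\str$ for the supertrace. If $V$ is of dimension $(p|q)$, then the Schur
functor $S_\lambda$ annihilates $V$ if and only if $\lambda_{p+1} \ge q+1$
\cite[Cor.~1.9]{De3}. An object of a tensor category is \emph{finite
dimensional} if it is a sum $M_+ \oplus M_-$, with
$\Lambda^n M_+ = 0 = \Sym^n M_-$ for some $n$.

Varieties are quasi-projective over $\BC$, points are complex points, and
cycles and cohomology have rational coefficients. We denote by $DM(S)$ the
category of constructible Beilinson motives over $S$
\cite[Def.~15.1.1]{CD}, with its six operations.

\section{The defect and its variation}
\label{S1}

\begin{Def} \label{1A}
A \emph{cohomology theory} on a triangulated tensor category $\CC$ is a
tensor functor $H : \CC \to \sVec_K$ which is homological.
\end{Def}

The line $H(\one[1])$ is odd, so a shift in $\CC$ reverses parities.
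For the whole section, we fix a rigid triangulated tensor category $\CC$ with
$\End(\one) = \BQ$, and two cohomology theories
\[
B : \CC \longto \sVec_\BQ \; , \qquad N : \CC \longto \sVec_K \; ,
\]
subject to the condition
\[
B(M) = 0 \; \Longrightarrow \; N(M) = 0 \qquad \text{for all } M \in \CC \; .
\tag{$\ast$}
\]
Condition ($\ast$) holds in particular if $B$ is conservative.

\begin{Lem} \label{1B}
(a)~Let $M \in \CC$, and let $(p|q)$ be the dimension of $B(M)$. Then $N(M)$
is of dimension $(p - \delta \,|\, q - \delta)$, for an integer
$\delta = \delta(M) \ge 0$. \\[0.1cm]
(b)~Let $f : M \to M'$ be a morphism, where $\delta(M) = \delta(M') = 0$. Then
\[
\rk B(f) \le \rk N(f) \; .
\]
\end{Lem}

\begin{proof}
Let $(p'|q')$ be the dimension of $N(M)$. Both $p - q$ and $p' - q'$ equal the
trace of the identity of $M$. Let $\lambda$ be the rectangle with $p+1$ rows
of length $q+1$. Then $B(S_\lambda M) = 0$, hence $S_\lambda N(M) = 0$ by
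($\ast$). This means that $p' \le p$ and $q' \le q$, and (a) follows.

For $H = B$ or $N$, the total dimension of the image under $H$ of a cone of
$f$ is $\dim H(M) + \dim H(M') - 2 \rk H(f)$. Thus, (b) is (a) applied to the
cone.
\end{proof}

\begin{Def} \label{1C}
(a)~The integer $\delta(M)$ is the \emph{defect} of $M$. \\[0.1cm]
(b)~The object $M$ is \emph{even} if $B(M)_\odd = 0$, and \emph{odd} if
$B(M)_\ev = 0$.
\end{Def}

By Lemma~\ref{1B}~(a), an even (resp.\ odd) object has defect zero, and its
image under $N$ is purely even (resp.\ odd). Sums and tensor products of
objects of defect zero have defect zero. The even objects form a rigid tensor
category $\CC_\ev$. \medskip

The next proof uses a trace identity of the kind studied by Del Padrone and
Mazza \cite{DPM}.

\begin{Prop} \label{1D}
Let $M \in \CC$. Suppose that the two conditions below are met.
\begin{enumerate}
\item[(1)] The functor $B$ is conservative.
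\item[(2)] There is $e \in \End(M)$ such that $B(e)$ is the projector onto
$B(M)_\ev$.
\end{enumerate}
Then $M$ is finite dimensional.
\end{Prop}

\begin{proof}
Let $(p|q)$ and $\lambda$ be as in the previous proof. Put $n := (p+1)(q+1)$
and $\varepsilon := 2e - 1$. By (1), we have $S_\lambda M = 0$, so that
$\sum_\sigma \chi_\lambda(\sigma) \sigma$ acts as zero on $M^{\otimes n}$.
Compose this with $\varepsilon^{\otimes (n-1)} \otimes \mathrm{id}$, and take
the partial trace over the first $n-1$ factors. We get $P(\varepsilon) = 0$,
where
\[
P(t) := \sum_{\sigma \in \mathfrak{S}_n} \chi_\lambda(\sigma)
\Bigl( \prod_{c} \tr \bigl( \varepsilon^{|c|} \bigr) \Bigr) \,
t^{l(\sigma) - 1} \in \BQ[t] \; .
\]
Here, $l(\sigma)$ is the length of the cycle of $\sigma$ containing $n$, and
$c$ runs through the other cycles.

The restriction of $\chi_\lambda$ to $\mathfrak{S}_{n-1}$ is $\chi_\mu$, where
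$\mu$ is $\lambda$ with its only corner removed. Hence
$P(0) = (n-1)! \, \tr S_\mu(\varepsilon)$. This trace may be computed after
applying $B$. As $B(\varepsilon)$ is the parity operator, it equals the total
dimension of $S_\mu B(M)$, which is non-zero because $\mu_{p+1} = q$.

So $P \ne 0$, and the commutative algebra $\BQ[e]$ is Artinian. The idempotent
$B(e)$ of its quotient $\BQ[B(e)]$ therefore lifts to an idempotent of
$\BQ[e]$. This gives $M = M_+ \oplus M_-$, with $M_+$ even and $M_-$ odd.
By (1), both $\Lambda^{p+1} M_+$ and $\Sym^{q+1} M_-$ vanish.
\end{proof}

We shall use the following device twice. It is a birational variant of
Deligne's construction of fibre functors \cite[Sect.~7]{De2}.

\begin{Cons} \label{1E}
Let $\CE$ be a rigid tensor category. Choose a family $(L_i)_{i \in I}$ of
objects in which each isomorphism class occurs infinitely often. For
$n \in \BN^{(I)}$, put
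\[
\bS_n := \bigotimes_i \Sym^{n_i} L_i \; .
\]
The $\bS_n$ form a graded commutative algebra $\bS$. For an additive functor
$\Phi$, we write $\Phi(\bS \otimes M) := \bigoplus_n \Phi(\bS_n \otimes M)$.
If $\omega$ is a tensor functor from $\CE$ to vector spaces, then
$\omega(\bS)$ is the symmetric algebra on $\bigoplus_i \omega(L_i)$, hence a
polynomial ring.

Let $L \in \CE$ be of categorical dimension $r \in \BN$. Choose $2r$ distinct
indices, $r$ of them with $L_i \cong L^\vee$, and the others with
$L_i \cong L$. Coevaluation gives elements
\[
\alpha_1, \ldots, \alpha_r \in \Hom(\one, \bS \otimes L) \; , \qquad
\beta_1, \ldots, \beta_r \in \Hom(\one, \bS \otimes L^\vee) \; ,
\]
which we call \emph{generic frames} of $L$ and $L^\vee$. For any $\omega$ as
above, and any basis of $\omega(L)$, the $\omega(\alpha_k)$ are the columns of
a matrix of $r^2$ independent variables. They thus form a basis of
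$\omega(L) \otimes \Frac \omega(\bS)$. In the same way, the $\omega(\beta_l)$
form a basis of the dual space. In particular, the image under $\omega$ of
\[
\Delta := \det \bigl( \langle \beta_l , \alpha_k \rangle \bigr)_{l,k}
\in \Hom(\one, \bS)
\]
is non-zero.
\end{Cons}

On even objects, $B$ turns out to be a reduction of $N$.

\begin{Prop} \label{1F}
After extending the coefficient field $K$ of $N$, one can find the following
data: \\[0.1cm]
(a)~a valuation ring $\CO \supset \BQ$ with fraction field $K$, and a
homomorphism $\rho : \CO \to F$ to a field, whose kernel is the maximal
ideal, \\[0.1cm]
(b)~a tensor functor $\Lambda$ from $\CC_\ev$ to free $\CO$-modules of finite
rank, \\[0.1cm]
(c)~isomorphisms of tensor functors on $\CC_\ev$
\[
\Lambda \otimes_\CO K \cong N \; , \qquad
\Lambda \otimes_\CO F \cong B \otimes_\BQ F \; .
\]
\end{Prop}

\begin{proof}
Apply Construction~\ref{1E} to $\CC_\ev$. Put $K' := \Frac N(\bS)$ and
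$F' := \Frac B(\bS)$. The commutative ring $A := \Hom(\one, \bS)$ comes with
homomorphisms
\[
N : A \longto K' \; , \qquad B : A \longto F' \; .
\]
Lemma~\ref{1B}~(b), applied in each degree, shows that the kernel of the first
is contained in the kernel $\mathfrak{p}$ of the second. Let $A' \subset K'$
be the localization of $N(A)$ at the prime ideal $N(\mathfrak{p})$. Then $B$
induces a local homomorphism $\rho' : A' \to F'$.

For $L \in \CC_\ev$, let $\Lambda'(L) \subset N(L) \otimes_K K'$ be the
$A'$-module spanned by the $N(\sigma)$, for
$\sigma \in \Hom(\one, \bS \otimes L)$. It is functorial in $L$, and
$\Lambda'(\one) = A'$. Given $\sigma$, let $(x_k)_k \in A^r$ be the product of
the adjugate of the matrix $(\langle \beta_l , \alpha_k \rangle)_{l,k}$ with
the vector $(\langle \beta_l , \sigma \rangle)_l$. By Cramer's rule,
\[
N(\Delta) N(\sigma) = \sum_k N(x_k) N(\alpha_k) \; , \qquad
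B(\Delta) B(\sigma) = \sum_k B(x_k) B(\alpha_k) \; .
\]
Since $\Delta \notin \mathfrak{p}$, the module $\Lambda'(L)$ is free on the
$N(\alpha_k)$. Moreover, the isomorphism
\[
\Lambda'(L) \otimes_{A'} F' \longto B(L) \otimes_\BQ F' \; , \quad
N(\alpha_k) \longmapsto B(\alpha_k)
\]
sends $N(\sigma)$ to $B(\sigma)$ for every $\sigma$. It is therefore
independent of the frames, functorial, and compatible with the inclusions
\[
\Lambda'(L) \otimes_{A'} \Lambda'(L') \subset \Lambda'(L \otimes L') \; .
\]
These are maps between free modules of the same rank over a local ring, and
they become bijective over $F'$. Hence they are equalities.

Now choose a valuation ring $\CO$ of $K'$ dominating $A'$. Let $F$ be a
composite of $F'$ and of the residue field of $\CO$, over the residue field of
$A'$. Replace $K$ by $K'$, and put $\Lambda := \Lambda' \otimes_{A'} \CO$.
\end{proof}

The rest of the section deals with families. The definition below isolates
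what we need to know about motives over a curve.

\begin{Def} \label{1G}
An \emph{affine curve over $\CC$} consists of a triangulated tensor category
$\CD$, an exact tensor functor $\pi^* : \CC \to \CD$ with a right adjoint
$\pi_*$, a strictly full sub-category $\CE \subset \CD$, and a non-empty set
of \emph{points}. A point $s$ is an exact tensor functor $\CD \to \CC$,
$P \mapsto P_s$, together with a tensor isomorphism $(\pi^* M)_s \cong M$.
Two axioms are imposed.
\begin{enumerate}
\item[(1)] The objects of $\CE$ are dualizable. The category $\CE$ contains
$\pi^* \CC_\ev$, and is stable under extensions, direct factors, tensor
products and duals.
\item[(2)] For each $L \in \CE$ and each point $s$, the object $L_s$ is even,
and so is a cone $C_s(L)$ of the restriction morphism $\pi_* L \to L_s$.
\end{enumerate}
We denote by $\CL$ the smallest strictly full triangulated sub-category of
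$\CD$ containing $\CE$.
\end{Def}

Fix such data, and put $\Gamma := N \circ \pi_*$. This functor is homological
and lax symmetric monoidal. The restriction maps $\Gamma(P) \to N(P_s)$ are
compatible with products and shifts. For $L \in \CE$, consider the exact
sequence
\[
N \bigl( C_s(L)[-1] \bigr) \longto \Gamma(L) \longto N(L_s) \longto
N \bigl( C_s(L) \bigr) \; .
\]
Its first term is odd, and its last two terms are even. Therefore,
\begin{align}
\Gamma(L)_\ev & \cong \ker \bigl( N(L_s) \to N(C_s(L)) \bigr) \; ,
\label{E1} \\
\Gamma(L)_\odd & = \mathrm{im} \bigl( N(C_s(L)[-1]) \to \Gamma(L) \bigr) \; .
\label{E2}
\end{align}

Apply Construction~\ref{1E} to $\CE$; from now on, $\bS$ refers to this
choice. By (\ref{E1}), the commutative $K$-algebra $D := \Gamma(\bS)_\ev$
embeds into the polynomial ring $N(\bS_s)$, for every point $s$. We obtain
fields
\[
\kappa := \Frac D \; \subset \; K_s := \Frac N(\bS_s) \; ,
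\]
the first of which does not depend on $s$. The functor
\[
G(P) := \Gamma(\bS \otimes P) \otimes_D \kappa
\]
from $\CD$ to super vector spaces over $\kappa$ is homological. Restriction
defines a natural transformation
\[
c_s : G(P) \otimes_\kappa K_s \longto N(P_s) \otimes_K K_s \; ,
\]
which commutes with shifts.

\begin{Thm} \label{1H}
For every $P \in \CL$ and every point $s$, the map $c_s$ is an isomorphism.
In particular, the dimension of $N(P_s)$ is independent of $s$.
\end{Thm}

\begin{proof}
By the five lemma, we may suppose that $P = L \in \CE$.

We first show that $G(L)$ is even. Let $x$ be an odd element of $\Gamma(L')$,
where $L' := \bS_n \otimes L$. Put $M := \pi^* C_s(L') \in \CE$. The boundary
$C_s(L')[-1] \to \pi_* L'$ is adjoint to a morphism $\xi : M[-1] \to L'$, and
$x$ lies in the image of $\Gamma(\xi)$ by (\ref{E2}). Duality turns $\xi$ into
the first arrow of an exact triangle
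\[
M[-1] \otimes L'^\vee \stackrel{\xi'}{\longto} \one
\stackrel{u}{\longto} E \longto M \otimes L'^\vee \; .
\]
The object $E$ belongs to $\CE$. From $u \circ \xi' = 0$, we get
$u \otimes \xi = 0$. Hence the even element $\Gamma(u)(1)$ of $\Gamma(E)$ has
product zero with $x$. On the other hand, $N(\xi'_s)$ is zero, its source
being odd and its target even. Thus $N(u_s) \ne 0$, and so
$\Gamma(u)(1) \ne 0$. Since $E$ is isomorphic to one of the $L_i$, we have
found a non-zero element of $D$ annihilating $x$.

Now let $r$ be the dimension of $N(L_s)$. The ring $\End(\one_\CD)$ need not
be $\BQ$, but the generic frames $\alpha_k$, $\beta_l$ can be formed with this
value of $r$, and have the properties stated in Construction~\ref{1E} for the
functor $L' \mapsto N(L'_s)$. They define elements of $G(L)$ and
$G(L^\vee)$. The $c_s(\alpha_k)$ form a basis of the target, so $c_s$ is
surjective.

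It remains to see that $\dim_\kappa G(L) \le r$. Let
$\sigma \in \Gamma(\bS \otimes L)_\ev$ satisfy
$\langle \beta_l , \sigma \rangle = 0$ for all $l$. Its restriction to $s$
pairs to zero with a basis, hence vanishes. By (\ref{E1}), we have
$\sigma = 0$. The $\beta_l$ thus embed $G(L)$ into $\kappa^r$.
\end{proof}

We come to the main result of this section.

\begin{Thm} \label{1I}
Let $b$ be a point of an affine curve over $\CC$, let $P \in \CL$, and let
$\Pi$ be a group. Suppose that the conditions below are met.
\begin{enumerate}
\item[(1)] The group $\Pi$ acts by tensor automorphisms on the functor
$Q \mapsto B(Q_b)$ on $\CL$.
\item[(2)] For all $Q \in \CL$, the image of $B(\pi_* Q) \to B(Q_b)$ consists
of invariants.
\item[(3)] In the Grothendieck group of finite dimensional representations of
$\Pi$ over $\BQ$, we have
\[
[B(P_b)_\ev] - [B(P_b)_\odd] = [U] - [U'] \; ,
\]
where $U$ and $U'$ are semi-simple, without common constituent.
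\end{enumerate}
Then $\delta(P_b) \le \dim B(P_b)_\ev - \dim U$.
\end{Thm}

\begin{proof}
Put $d := \dim U$, and let $(p'|q')$ be the dimension of $N(P_b)$. We have to
show that $p' \ge d$. Extend $K$ so that the data of Proposition~\ref{1F}
exist, and form $D$, $\kappa$, $K_b$ and $G$ after this extension.

By the density theorem, some element
$a = \sum_{j=1}^m a_j \gamma_j$ of $\BQ[\Pi]$ acts as the identity on $U$ and
as zero on $U'$. By (3),
\begin{equation} \label{E3}
\str \bigl( a^n \,|\, B(P_b) \bigr) = d \qquad \text{for all } n \ge 1 \; .
\end{equation}
We shall lift $a$ to an operator on $N(P_b)$. \smallskip

\emph{Step 1: a coefficient ring.}
The algebra $\Lambda(\bS_b)$ is a polynomial ring over $\CO$. Let
$V \subset K_b$ be the ring of its Gauss valuation. Its elements are the
quotients $x/y$, with $x, y \in \Lambda(\bS_b)$ and $y$ primitive
(\emph{i.e.}, having a unit coefficient). We have $V \otimes_\CO K = K_b$ and
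$V \cap N(\bS_b) = \Lambda(\bS_b)$. The homomorphism $\rho$ extends to
\[
\rho : V \longto F_b := \Frac \bigl( B(\bS_b) \otimes_\BQ F \bigr) \; .
\]
By (1), the group $\Pi$ acts on the field $F_b$, trivially on $F$.

The intersection $V_0 := V \cap \kappa$ is a valuation ring of $\kappa$
containing $\CO$. We claim that $\Pi$ fixes $\rho(V_0)$. Write an element of
$V_0$ as $x/y$, with $x, y \in D$. Multiplying both by an element of
$K^\times$, we may suppose $y$ to be primitive. Then $x$ and $y$ lie in
$D \cap \Lambda(\bS_b)$. By (\ref{E1}), the component of degree $n$ of either
of them is annihilated by
\[
\Lambda \bigl( (\bS_n)_b \bigr) \longto \Lambda \bigl( C_b(\bS_n) \bigr) \; .
\]
Its reduction is thus annihilated by the corresponding map for $B \otimes F$.
Hence it comes from $B(\pi_* \bS_n) \otimes F$, and is invariant by (2). This
proves the claim.

Consider the tensor products of $m+1$ factors, numbered from $0$ to $m$,
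\[
T := V \otimes_{V_0} \cdots \otimes_{V_0} V \; , \qquad
\Omega := K_b \otimes_\kappa \cdots \otimes_\kappa K_b
= T \otimes_{V_0} \kappa \; .
\]
A torsion free module over a valuation ring is flat. So $V$, and hence $T$, is
flat over $V_0$, and \emph{$T$ is a sub-ring of $\Omega$}. By the claim, there
is a ring homomorphism
\[
\tau : T \longto F_b \; , \quad
x_0 \otimes \cdots \otimes x_m \longmapsto
\rho(x_0) \cdot \gamma_1 \bigl( \rho(x_1) \bigr) \cdots
\gamma_m \bigl( \rho(x_m) \bigr) \; .
\]

\emph{Step 2: the lift.}
Let $\iota_j : K_b \to \Omega$ be the inclusion of the $j$-th factor. For
$Q \in \CL$, base change of $c_b$ along $\iota_j$ gives an isomorphism
\[
c^{(j)} : G(Q) \otimes_\kappa \Omega \longto N(Q_b) \otimes_K \Omega
\]
(Theorem~\ref{1H}). Put
\[
g_j := c^{(0)} \circ \bigl( c^{(j)} \bigr)^{-1} \; , \qquad
\tilde{a} := \sum_{j=1}^m a_j g_j \; .
\]
These are even $\Omega$-linear endomorphisms of $N(Q_b) \otimes_K \Omega$,
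natural in $Q$ and compatible with shifts.

Let us compute them for $Q = L \in \CE$. Use the generic frame $(\alpha_k)$ as
a basis of $G(L)$, and choose a basis of $\Lambda(L_b)$. The matrix $X$ of
$c_b$ then consists of independent variables of the polynomial ring
$\Lambda(\bS_b)$. Its determinant is primitive, so that $X \in \GL_r(V)$, and
\[
g_j = \iota_0(X) \, \iota_j(X)^{-1} \in \GL_r(T) \; .
\]
For $\gamma \in \Pi$, let $\gamma_L$ be the matrix of $\gamma$ on
$B(L_b) \otimes F$, in the reduction of our basis. Each $\alpha_k$ is a
morphism in $\CL$ with source $\one$, so its image in
$B(\bS_b) \otimes B(L_b)$ is invariant. In terms of matrices,
$\gamma_L \cdot \gamma(\rho(X)) = \rho(X)$. It follows that
\[
\tau(g_j) = \rho(X) \cdot \gamma_j \bigl( \rho(X) \bigr)^{-1}
= (\gamma_j)_L \; .
\]
Thus, the matrix of $\tilde{a}$ has entries in $T$, and $\tau$ maps it to the
matrix of $a$. \smallskip

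\emph{Step 3: characters.}
For $Q \in \CL$ and $n \ge 1$, put
\[
t_n(Q) := \str \bigl( \tilde{a}^n \,|\, N(Q_b) \otimes_K \Omega \bigr)
\in \Omega \; .
\]
The long exact sequence attached to an exact triangle is obtained from a
sequence of $K$-vector spaces by extension of scalars. Its kernels and images
are therefore free direct factors, and they are stable under $\tilde{a}$.
Hence $t_n$ is additive in exact triangles. So is
$Q \mapsto \str(a^n \,|\, B(Q_b))$; note that the action of $\Pi$ commutes
with shifts, since it is trivial on $B(\one[1])$ by (2). As $\CE$ generates
$\CL$, Step~2 gives
\[
t_n(Q) \in T \quad \text{and} \quad
\tau \bigl( t_n(Q) \bigr) = \str \bigl( a^n \,|\, B(Q_b) \bigr)
\qquad \text{for all } Q \in \CL \; .
\]

Now take $Q = P$, and define $z_n \in T$ by
\[
Z(t) = \sum_{n \ge 0} z_n t^n :=
\exp \Bigl( - \sum_{n \ge 1} t_n(P) \frac{t^n}{n} \Bigr) \; ,
\]
and $z_n := 0$ for $n < 0$. By (\ref{E3}), we have $\tau(Z) = (1-t)^d$. In
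$\Omega[[t]]$, we have
\[
Z(t) \cdot \det(1 - t \, \tilde{a}_\odd) = \det(1 - t \, \tilde{a}_\ev) \; .
\]
The two determinants are polynomials of degree at most $q'$ and $p'$,
respectively, with constant term $1$.

Suppose that $p' < d$. Comparing the coefficients of $t^d, \ldots, t^{d+q'}$,
we see that the first column of the matrix
\[
\bigl( z_{d+i-j} \bigr)_{0 \le i,j \le q'}
\]
is an $\Omega$-linear combination of the others. Its determinant is thus zero
in $\Omega$, hence in $T$. But the image of the matrix under $\tau$ is
triangular, with all diagonal entries equal to $(-1)^d$. This is a
contradiction.
\end{proof}

\section{Motives over an affine curve}
\label{S2}

Write $DM := DM(\Spec \BC)$. This is Voevodsky's category of geometric motives
with rational coefficients \cite[Thm.~16.1.4]{CD}. It is rigid, satisfies
$\End(\one) = \BQ$, and contains the category $CHM$ of Chow motives as a full
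tensor sub-category. For a morphism $f : X \to S$, put
$h_S(X) := f_* \one_X$; the index is dropped if $S = \Spec \BC$. If $f$ is
smooth and projective, then $h_S(X)$ is dualizable, and its fibre at a point
$s$ is $h(X_s)$ \cite[Sect.~2.4]{CD}.

The Betti realizations
\[
R_S : DM(S) \longto D^b_c \bigl( S(\BC), \BQ \bigr)
\]
are exact tensor functors commuting with direct and inverse images
\cite{Ay1}, \cite[Ex.~17.1.7]{CD}. Over the point, total cohomology gives a
cohomology theory
\[
B : DM \longto \sVec_\BQ \; .
\]
On $CHM$, it is singular cohomology with its usual cycle classes.
Conjecture~(C) says that $B$ is conservative. Our second cohomology theory is
the \emph{numerical realization}.

\begin{Prop} \label{2A}
There is a cohomology theory $N : DM \to \sVec_K$, for some field $K$, such
that a morphism $z$ of Chow motives satisfies $N(z) = 0$ if and only if it is
numerically trivial.
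\end{Prop}

\begin{proof}
The category of numerical motives with coefficients in $\bar{\BQ}$ is Abelian
semi-simple \cite{J}. Each of its objects is annihilated by a Schur functor,
because this is true modulo homological equivalence. By
\cite[Prop.~2.1]{De3}, it has a super fibre functor over some non-zero
commutative super algebra. Passing to a residue field $K$, we get a tensor
functor $\omega$ to $\sVec_K$. A non-zero numerical motive $M$ has $\one$ as a
direct factor of $M \otimes M^\vee$, so $\omega(M) \ne 0$. By semi-simplicity,
$\omega$ is faithful.

The weight complex functor $DM \to K^b(CHM)$ is exact, and extends the
inclusion of $CHM$ in degree zero \cite{Bo1}. It is a tensor functor
\cite{Ao}. Apply $\omega$ to each term of the weight complex, and take total
cohomology, adding the cohomological degree to the parity. The resulting
functor $N$ has the required properties.
\end{proof}

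Let $\pi : S \to \Spec \BC$ be a smooth connected affine curve. Define
$\CE(S) \subset DM(S)$ as the category of dualizable objects $L$ such that the
cohomology sheaves of $R_S(L)$ are local systems, and vanish in odd degrees.
Let $\CL(S)$ be the triangulated sub-category generated by $\CE(S)$.

\begin{Prop} \label{2B}
(a)~The category $DM(S)$, together with $\pi^*$, $\CE(S)$ and the inverse
images to the points of $S$, is an affine curve over $DM$ in the sense of
Definition~\ref{1G}. \\[0.1cm]
(b)~For any point $b$, the monodromy action of $\Pi := \pi_1(S(\BC), b)$
satisfies conditions (1) and (2) of Theorem~\ref{1I}.
\end{Prop}

\begin{proof}
The functor $\pi_*$ preserves constructibility \cite[Thm.~15.2.1]{CD}.
Dualizable objects, and complexes whose cohomology sheaves are local systems
placed in even degrees, are stable under the operations listed in axiom~(1).

The space $S(\BC)$ has the homotopy type of a connected graph. For a local
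system $\mathcal{V}$ and a point $s$, the relative cohomology
$H^i(S(\BC), s; \mathcal{V})$ is therefore zero unless $i = 1$. Hence for
$L \in \CE(S)$, the hypercohomology of the pair $(S(\BC), s)$ with coefficients
in $R_S(L)$ sits in odd degrees. Its shift by one is $B(C_s(L))$. This gives
axiom~(2).

The realization of any object of $\CL(S)$ has locally constant cohomology
sheaves. Monodromy on their stalks is natural, respects the K\"unneth
isomorphism, and fixes the restrictions of global classes. This gives (b).
\end{proof}

The following is a relative form of Beilinson's basic lemma
\cite[Lemma~3.3]{Be1}.

\begin{Prop} \label{2C}
Let $f : X \to S$ be smooth and projective, and let $\Sigma$ be a finite set
of points of $S$. After replacing $S$ by a dense open subset containing
$\Sigma$, the motive $h_S(X)$ belongs to $\CL(S)$.
\end{Prop}

\begin{proof}
We may suppose $f$ to be of pure relative dimension $d$, and use induction on
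$d$. If $d = 0$, then $h_S(X) \in \CE(S)$.

Let $d > 0$. By Bertini's theorem, there are hyperplane sections $Y$ and $Y'$
of $X$ which are smooth and transversal to each other in the fibres over
$\Sigma$. Shrinking $S$ around $\Sigma$, we arrange that this holds in all
fibres. Put $W := Y \cap Y'$. There are Gysin triangles
\begin{gather*}
h_S(Y')(-1)[-2] \longto h_S(X) \longto h_S(X - Y') \longto \; , \\
h_S(W)(-1)[-2] \longto h_S(Y) \longto h_S(Y - W) \longto \; ,
\end{gather*}
and we define $L$ by a triangle
\[
L[-d] \longto h_S(X - Y') \longto h_S(Y - W) \longto \; .
\]
These triangles show that $L$ is dualizable. The triple $(X, Y, Y')$ is
topologically locally trivial over $S(\BC)$. So the cohomology sheaves of
$R_S(L[-d])$ are local systems, with stalks
\[
H^i \bigl( X_s - Y'_s \, , \, Y_s - W_s \bigr) \; .
\]
The two members of this pair are affine, of dimension $d$ and $d - 1$. Hence
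the group vanishes for $i > d$. By Poincar\'e--Lefschetz duality, it is dual
to $H^{2d-i}(X_s - Y_s \, , \, Y'_s - W_s)$, so it also vanishes for $i < d$.
Thus, $L \in \CE(S)$.

After shrinking $S$ again, the induction hypothesis puts $h_S(Y)$, $h_S(Y')$
and $h_S(W)$ in $\CL(S)$. This category is stable under Tate twists, and the
three triangles show that it contains $h_S(X)$.
\end{proof}

\section{The standard conjectures}
\label{S3}

If (C) holds, then the theories $B$ and $N$ of Section~\ref{S2} satisfy
($\ast$), and Section~\ref{S1} applies to $\CC = DM$. For a smooth projective
variety $X$, we then write $\delta(X) := \delta(h(X))$. The first step is to
translate the vanishing of this number.

\begin{Thm} \label{3A}
Assume (C). For a smooth projective variety $X$, the following are
equivalent. \\[0.1cm]
(i)~The defect $\delta(X)$ is zero. \\[0.1cm]
(ii)~Homological and numerical equivalence agree on all powers of $X$.
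\\[0.1cm]
(iii)~The standard conjecture of Lefschetz type holds for $X$. \\[0.1cm]
(iv)~The sum of the even K\"unneth projectors of $X$ is algebraic. \\[0.1cm]
(v)~The Chow motive $h(X)$ is finite dimensional.
\end{Thm}

\begin{proof}
A cycle on $X^n$ is a morphism $z : \one \to h(X)^{\otimes n}(j)[2j]$. Under
(i), its source and target have defect zero. By Lemma~\ref{1B}~(b), $N(z) = 0$
implies $B(z) = 0$. In view of Proposition~\ref{2A}, this is (ii).

Agreement of the two equivalences on $X \times X$ implies the Lefschetz
conjecture for $X$, which in turn implies that all K\"unneth projectors are
algebraic \cite[Thm.~4.1, Prop.~5.1]{Kl}. So (ii) implies (iii), and (iii)
implies (iv). Proposition~\ref{1D} leads from (iv) to (v).

Finally, an object annihilated by an exterior power is even, and an object
annihilated by a symmetric power is odd. Both have defect zero, so (v)
implies (i).
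\end{proof}

The standard conjecture of Hodge type is a theorem over $\BC$, and the
Lefschetz conjecture is stable under products. Conditions (i)--(v) therefore
give all the standard conjectures for all powers of $X$. Next, we let $X$
vary.

\begin{Thm} \label{3B}
Assume (C). Let $f : X \to S$ be a smooth projective morphism to a smooth
connected variety. \\[0.1cm]
(a)~The defect $\delta(X_s)$ does not depend on the point $s$. In particular,
if one fibre satisfies one of the conditions of Theorem~\ref{3A}, then every
fibre satisfies all of them. \\[0.1cm]
(b)~Let $z \in \CH^j(X)$. If the restriction $z_s$ is numerically trivial for
one point $s$, then it is so for all points.
\end{Thm}

\begin{proof}
Any two points of $S$ lie on an irreducible curve. Passing to an affine open
subset of its normalization, we are reduced to comparing two given points of a
smooth connected affine curve. By Proposition~\ref{2C}, we may suppose that
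$h_S(X) \in \CL(S)$.

Proposition~\ref{2B} and Theorem~\ref{1H} show that the dimension of
$N(h(X_s))$ is constant. So are the Betti numbers of $X_s$, whence (a).

For (b), regard $z$ as a morphism $\one_S \to h_S(X)(j)[2j]$. Its cone $P$
belongs to $\CL(S)$, and $P_s$ is a cone of $z_s$. The total dimension of
$N(P_s)$ equals
\[
\dim N(h(X_s)) + 1 - 2 \rk N(z_s) \; .
\]
It is constant by Theorem~\ref{1H}. Hence $\rk N(z_s)$ is constant, and
Proposition~\ref{2A} concludes the proof.
\end{proof}

Our main theorem requires no knowledge of the cycles on any fibre. Note that
the monodromy representation on the cohomology of a fibre is semi-simple
\cite[Thm.~4.2.6]{De1}.

\begin{Thm} \label{3C}
Assume (C). Let $f : X \to S$ be a smooth projective morphism to a smooth
connected variety, and let $b$ be a point of $S$. Denote by $c$ the largest
dimension of a representation of $\pi_1(S(\BC), b)$ which is a direct factor
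of both $H^\ev(X_b)$ and $H^\odd(X_b)$. \\[0.1cm]
(a)~We have $\delta(X_s) \le c$ for all points $s$. \\[0.1cm]
(b)~Suppose that $H^\ev(X_b)$ and $H^\odd(X_b)$ have no irreducible
constituent in common. Then for every point $s$, all the standard conjectures
hold for all powers of $X_s$, and the Chow motive of $X_s$ is finite
dimensional.
\end{Thm}

\begin{proof}
The number $c$ does not depend on $b$. By Theorem~\ref{3B}~(a), it suffices to
prove the inequality at one point of our choice.

There is a morphism from a smooth connected affine curve to $S$ which is
surjective on fundamental groups. This is clear if $S$ is a point. Otherwise,
take a general linear curve section of a dense affine open subset
\cite[Part~II, Sect.~5.1]{GM}. Pulling back the family does not change $c$, and
neither does the removal of finitely many points from the curve. By
Proposition~\ref{2C}, we may thus suppose that $S$ is a smooth connected affine
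curve, and that $P := h_S(X)$ belongs to $\CL(S)$.

Removing a common direct factor of dimension $c$ from $H^\ev(X_b)$ and
$H^\odd(X_b)$ leaves semi-simple representations $U$ and $U'$ without common
constituent. Given Proposition~\ref{2B}, all conditions of Theorem~\ref{1I}
hold, and
\[
\delta(X_b) \le \dim H^\ev(X_b) - \dim U = c \; .
\]
This proves (a). Part (b) is the case $c = 0$, combined with Theorem~\ref{3A}.
\end{proof}

\begin{Rem}
Factors which are already understood may be discarded before computing $c$.
Suppose that $h_S(X) = P \oplus M_+ \oplus M_-$, where the fibres of $M_+$ are
even and those of $M_-$ are odd. On the curve used in the proof, $M_+$ and
$M_-[1]$ lie in $\CE(S)$, so that $P$ lies in $\CL(S)$. As
$\delta(X_b) = \delta(P_b)$, Theorem~\ref{3C} remains true with $B(P_b)$ in
place of $H^*(X_b)$.
\end{Rem}

\begin{Rem}
The full strength of (C) enters only through Proposition~\ref{1D}. The
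constancy of the defect, Theorem~\ref{3B}~(b), and all assertions of
Theorem~\ref{3C} except finite dimensionality, need only ($\ast$). This
condition says that a motive without Betti cohomology has a weight complex
which is acyclic modulo numerical equivalence.
\end{Rem}

We close with some situations in which the hypothesis of
Theorem~\ref{3C}~(b) is easy to check.

\begin{Cor} \label{3D}
Assume (C). Let $Y$ be a smooth projective variety with one of the following
properties. \\[0.1cm]
(a)~It is a fibre of a smooth projective family over a smooth connected curve,
and at one of the punctures of the curve, the limit mixed Hodge structure on
$H^*(Y)$ has only even weights. (This holds if the limit is of Hodge--Tate
type.) \\[0.1cm]
(b)~It is a fibre of a smooth projective family over a smooth connected base,
the monodromy on $H^\ev(Y)$ is finite, and no non-zero class in $H^\odd(Y)$ has
a finite orbit. \\[0.1cm]
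(c)~Its odd Betti numbers are zero. \\[0.1cm]
Then all the standard conjectures hold for all powers of $Y$, and the Chow
motive of $Y$ is finite dimensional.
\end{Cor}

\begin{proof}
In case (b), the hypothesis of Theorem~\ref{3C}~(b) is visibly satisfied.
Case (c) is case (b) for a constant family.

In case (a), let $\nu$ be the logarithm of a unipotent power of the local
monodromy. The limit weight filtration on $H^i(Y)$ is the filtration defined by
$\nu$, centred at $i$ \cite{Sch}. A Jordan block of $\nu$ of size $m+1$
contributes the weights $i-m, i-m+2, \ldots, i+m$. So the blocks have odd size
on $H^\ev(Y)$, and even size on $H^\odd(Y)$. By semi-simplicity, a common
constituent would be a direct factor of both, and its Jordan blocks would have
odd and even size at once. Hence there is none, and Theorem~\ref{3C}~(b)
applies.
\end{proof}

\end{document}
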